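\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Generalized Bott manifolds and cohomological rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12; Secondary 57R19, 55R25, 14M25}
\keywords{Bott tower, generalized Bott manifold, cohomological rigidity, projective bundle, Rokhlin's theorem}

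\begin{abstract}
We answer the cohomological rigidity problem for generalized Bott manifolds in the negative. In every complex dimension at least $8$ there are two such manifolds which have isomorphic integral cohomology rings and are not homotopy equivalent. More precisely, for even $r$, the projectivizations of sums of $r$ line bundles over $n$-stage Bott manifolds are cohomologically rigid if and only if $r=2$ or $n\le r$. For $n=r+1$ we classify them by the cohomology ring and one invariant in $\Z/2$. We also extend the rigidity of one-twist Bott manifolds to the case where the twisted fiber is $\CP^2$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We call a class of closed smooth manifolds \emph{cohomologically rigid} if the graded integral cohomology ring determines the diffeomorphism type within the class. Fu, Gong, Ivanov and Li \cite{FGIL} have recently shown that toric manifolds do not form such a class. This leaves the question of how far the known rigid classes can be enlarged.

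A \emph{generalized Bott tower} of height $n$ is a sequence
$$
B_n\longrightarrow B_{n-1}\longrightarrow\cdots\longrightarrow B_1\longrightarrow B_0=\{\text{a point}\}
$$
in which each $B_j$ is the projectivization of a sum of complex line bundles over $B_{j-1}$. The projective toric manifold $B_n$ is a \emph{generalized Bott manifold}. It is an \emph{$n$-stage Bott manifold} when all the fibers are $\CP^1$.

Masuda and Panov \cite{MP} proved that $(\CP^1)^n$ is recognized among Bott manifolds by its cohomology ring. Choi and Suh \cite[Theorem~5.1]{CS} proved rigidity for \emph{one-twist} Bott manifolds, which are the projectivizations of sums of two line bundles over $(\CP^1)^n$. Ishida \cite{Is} showed that a sum of two line bundles over any Bott manifold is determined by its Chern classes. Building on his work, Choi, Hwang and Jang \cite{CHJ} proved that every cohomology ring isomorphism between Bott manifolds comes from a diffeomorphism.

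For generalized Bott manifolds, rigidity is known in height two and for the cohomology ring of a product of projective spaces \cite{CMS}. It is also known for the families of Higashitani and Tu \cite{HT}, who record the general case as open. The counterexamples of \cite{FGIL} do not settle it: they are $\CP^1$-bundles over $6$-manifolds that are not generalized Bott manifolds.

In this article we settle the general case. Let $\cB(n,r)$ be the class of projectivizations of sums of $r$ line bundles over $n$-stage Bott manifolds. Its members are generalized Bott manifolds of complex dimension $n+r-1$, and $\cB(n,2)$ consists of the $(n+1)$-stage Bott manifolds. Our main result is Theorem~\ref{thm:main}:
\begin{quote}
\emph{For even $r$, the class $\cB(n,r)$ is cohomologically rigid if and only if $r=2$ or $n\le r$. In all other cases it contains two manifolds with isomorphic cohomology rings which are not homotopy equivalent.}
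\end{quote}
The case $r=2$ is the theorem of \cite{CHJ}, and the case $n\le r$ follows readily from that theorem and stability of vector bundles. The new point is that rigidity fails as soon as $n>r\geq4$. Our smallest examples are $\CP^3$-bundles over a five-stage Bott manifold (Example~\ref{ex}). Moreover, one cohomology ring can be shared by arbitrarily many homotopy types (Corollary~\ref{cor:many}).

There are two further results on the positive side. In Theorem~\ref{thm:class} we classify $\cB(r+1,r)$, for even $r\ge 4$, by the cohomology ring and an explicit invariant $\delta\in\Z/2$. In Theorem~\ref{thm:rigid} we prove rigidity of $\cB(r+1,r)$ for odd $r$, and we extend the theorem of Choi and Suh from two to three line bundles over $(\CP^1)^n$, for every $n$.

The idea of distinguishing projective bundles by nowhere-zero sections, with Rokhlin's theorem as the obstruction, is used in \cite{FGIL} for rank two. We adapt it to higher rank. The invariant $\delta$ is modelled on the $\alpha$-invariant of Atiyah and Rees \cite{AR}; see Opie \cite{Op} for bundles of rank $r$ on $\CP^{r+1}$. The main difficulty is to make the obstruction nonzero over a Bott manifold, where Ishida's theorem rules this out in rank two. This is done in Section~\ref{sec:construction}.

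\section{Sums of line bundles over Bott manifolds}

Cohomology has integer coefficients unless others are indicated, and $\langle z\rangle_B$ is the value of $z$ on the fundamental class of $B$. We write $\gamma^a$ for the line bundle with first Chern class $a$. A \emph{split bundle} is a bundle given in the form $\gamma^{a_1}\oplus\dots\oplus\gamma^{a_r}$.

Let $B$ be a Bott manifold with stages $B_j=P(\underline\C\oplus\gamma^{\alpha_j})$, $1\le j\le n$, and let $x_j$ be the first Chern class of the $j$-th tautological line bundle. Then
\begin{equation}\label{eq:bott}
\begin{gathered}
H^*(B)=\Z[x_1,\dots,x_n]/(x_j^2-\alpha_jx_j\mid 1\le j\le n),\\
w_2(B)=\sum\alpha_j \bmod 2,\qquad p_1(B)=\sum\alpha_j^2 .
\end{gathered}
\end{equation}
The classes $z_j=2x_j-\alpha_j$ satisfy $z_j^2=\alpha_j^2$, and the square-free monomials in them form a basis of $H^*(B;\Q)$. The manifold $B$ has a cell structure with only even-dimensional cells and one top cell. In particular, two bundles of equal rank on $B$ have the same Chern classes exactly when they have the same Chern character.

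\begin{theorem}\label{thm:known}
Let $\phi\colon H^*(B)\to H^*(B')$ be a graded ring isomorphism, where $B$ and $B'$ are Bott manifolds.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{CHJ})} $\phi$ is induced by a diffeomorphism $B'\to B$.
\item \textup{(\cite[Proposition 4.1]{CMM})} $\phi$ maps the lines $\Q z_j$ bijectively to the lines $\Q z_j'$.
\end{enumerate}
\end{theorem}

We first record what obstruction theory gives.

\begin{lemma}\label{lem:obstruction}
Let $\xi$ and $\eta$ be complex bundles of rank $r$ over an $n$-stage Bott manifold $B$, with $c(\xi)=c(\eta)$. Then $\xi\cong\eta$ in each of the following cases.
\begin{enumerate}
\item $n\le r$, or $n=r+1$ and $r$ is odd.
\item $n=r+1$, $r\ge4$ is even, and both bundles have a nowhere-zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a finite complex of dimension at most $2r$ with only even cells, bundles of rank $r$ are determined by their Chern classes \cite{Pe}. So $\xi$ and $\eta$ are isomorphic over the $2r$-skeleton, and the obstruction on a cell of dimension $2r+2$ lies in $\pi_{2r+1}U(r)$. We use the following values; see \cite{Ke}. The group $\pi_{2m}U(m)$ has order $m!$. The group $\pi_{2m+1}U(m)$ is $0$ for odd $m$ and $\Z/2$ for even $m$. For odd $m\ge3$, the group $\pi_{2m+2}U(m)$ has order $(m+1)!/2$. Part (1) follows.

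In case (2), write $\xi=\xi_0\oplus\underline\C$ and $\eta=\eta_0\oplus\underline\C$. Their rank $r-1$ being odd, $\xi_0$ and $\eta_0$ are isomorphic over the $2r$-skeleton by the same argument. Hence the obstruction for $\xi$ and $\eta$ can be taken in the image of $\iota\colon\pi_{2r+1}U(r-1)\to\pi_{2r+1}U(r)$. In the exact sequence
$$
\pi_{2r+1}U(r)\to\pi_{2r+1}S^{2r-1}\to\pi_{2r}U(r-1)\to\pi_{2r}U(r)\to\pi_{2r}S^{2r-1}\to0
$$
the groups have orders $2$, $2$, $r!/2$, $r!$ and $2$. The first map is therefore bijective, and so $\iota=0$.
\end{proof}

The next proposition extends \cite[Proposition 2.5]{CS} to rank three.

\begin{proposition}\label{prop:rank3}
Two split bundles of rank $r\le3$ over $(\CP^1)^n$ with the same Chern classes are isomorphic.
\end{proposition}

\begin{proof}
We use the splitting theorem of Lovitz and Petrov \cite[Theorem 4]{LP}. It concerns a finite family of nonzero product tensors $v_{i1}\otimes\dots\otimes v_{in}$, with $d_j$ the dimension of the span of the $j$-th factors. If the span of the family has dimension at most $\sum_j(d_j-1)$, then it is the direct sum of the spans of two nonempty complementary subfamilies.

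We argue by induction on $r$, and may assume $r,n\ge2$. Let the bundles be $\bigoplus\gamma^{a_i}$ and $\bigoplus\gamma^{b_i}$. For $a=\sum m_jx_j$, the class $e^a=\prod(1+m_jx_j)$ is a product tensor in $H^*(\CP^1;\Q)^{\otimes n}$. The $2r$ tensors $e^{a_i}$ and $-e^{b_i}$ add up to zero.

Suppose a proper nonempty subfamily adds up to zero. Looking at degree $0$, we see that it has equally many members of each sign. Then the two bundles decompose into pairs of summands of smaller rank with equal Chern characters, and the induction applies.

Otherwise the conclusion of the splitting theorem fails. The span has dimension at most $2r-1$, so $\sum(d_j-1)\le2r-2$. Now $d_j=1$ means that all $a_i$ and $b_i$ have the same coefficient of $x_j$. After tensoring with one line bundle, both bundles are thus pulled back from $(\CP^1)^{m}$ with $m\le 2r-2$. For $r=2,3$, Lemma~\ref{lem:obstruction}(1) applies there.
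\end{proof}

For a split bundle $\xi=\bigoplus\gamma^{a_i}$ over $B$, let $y$ be the first Chern class of the dual of the tautological line bundle on $P(\xi)$. Then
\begin{equation}\label{eq:proj}
H^*(P(\xi))=H^*(B)[y]\big/\big(\textstyle\prod_i(y+a_i)\big).
\end{equation}
The inclusion of the tautological line bundle in $\xi$ is a nowhere-zero section of $\bigoplus\gamma^{y+a_i}$ on $P(\xi)$.

\begin{lemma}\label{lem:normal}
Let $\xi=\bigoplus\gamma^{a_i}$ and $\eta=\bigoplus\gamma^{b_i}$ be split bundles of rank $r\ge3$ over Bott manifolds $B$ and $B'$. Let $\phi\colon H^*(P(\xi))\to H^*(P(\eta))$ be a graded ring isomorphism. Then $\phi$ restricts on $H^*(B)$ to $\Phi^*$ for a diffeomorphism $\Phi\colon B'\to B$, and $\phi(y)=\varepsilon y'+b$ with $\varepsilon=\pm1$ and $b\in H^2(B')$. The bundle
$$\xi_\phi=\bigoplus_i\gamma^{\varepsilon(\Phi^*a_i+b)}$$
has the following properties.
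\begin{enumerate}
\item $c(\xi_\phi)=c(\eta)$.
\item If $\xi_\phi\cong\eta$, then $\phi$ is induced by a diffeomorphism.
\item If $\phi$ is induced by a continuous map, then $\xi_\phi\otimes\gamma^{-b_1}$ has a nowhere-zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r\geq3$, the quadratic relations among degree two classes of $P(\xi)$ are spanned by the $x_j^2-\alpha_jx_j$. A linear form $\lambda$ on $H^2(P(\xi);\Q)$ acts on polynomials as a derivation $\partial_\lambda$. If $\lambda$ vanishes on $H^2(B)$, then $\partial_\lambda$ kills these relations. If not, take the least $j$ with $\lambda(x_j)\ne0$; then $\partial_\lambda(x_j^2-\alpha_jx_j)=\lambda(x_j)z_j\neq0$. So the subgroup $H^2(B)$ is determined by the ring, and $\phi(H^*(B))=H^*(B')$. Theorem~\ref{thm:known}(1) provides $\Phi$, and the form of $\phi(y)$ follows.

Applying $\phi$ to the relation in \eqref{eq:proj} gives $\prod(y'+\varepsilon(\Phi^*a_i+b))=0$. This is a monic relation of degree $r$ for $y'$ over $H^*(B')$, so it is the defining one. This proves (1).

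Pulling back by $\Phi$, tensoring with $\gamma^b$, and conjugating if $\varepsilon=-1$, we get a diffeomorphism $P(\xi_\phi)\to P(\xi)$. Its composite with the diffeomorphism $P(\eta)\to P(\xi_\phi)$ given by $\eta\cong\xi_\phi$ induces $\phi$. This proves (2).

For (3), pull back the nowhere-zero section of $\bigoplus\gamma^{y+a_i}$ to $P(\eta)$, and conjugate if $\varepsilon=-1$. We obtain a nowhere-zero section of $\xi_\phi\otimes\gamma^{y'}$. Restrict it to the copy of $B'$ defined by the summand $\gamma^{b_1}$, on which $y'=-b_1$.
\end{proof}

\section{A mod 2 invariant and nowhere-zero sections}

In this section $r\ge4$ is even, $B$ is an $(r+1)$-stage Bott manifold, and $\xi=\bigoplus_{i=1}^r\gamma^{a_i}$. We call $\xi$ \emph{characteristic} if $c_1(\xi)\equiv w_2(B)$ mod $2$. For $x\in H^2(B;\Q)$ put
$$I(x)=\langle e^x\hat A(B)\rangle_B.$$
This is an integer when $2x$ is an integral lift of $w_2(B)$ \cite{AH}. Since $r+1$ is odd, $I(-x)=-I(x)$. For $S\subset\{1,\dots,r\}$ put
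$$a_S=\tfrac12\Big(\sum_{i\notin S}a_i-\sum_{i\in S}a_i\Big).$$
If $\xi$ is characteristic, then $I(a_S)$ is an integer, whose parity does not change when $S$ is replaced by its complement.

\begin{definition}
For characteristic $\xi$, let
$$\delta(\xi)=\sum_{|S|=r/2,\ 1\notin S}I(a_S)\ \bmod 2 .$$
If $\xi$ is not characteristic, let $\delta(\xi)=0$.
\end{definition}

Evidently $\delta$ is unchanged by reordering the summands, by conjugation, by tensoring with a line bundle, and by pulling back along a diffeomorphism.

Let $N$ be the zero set of a transverse section of $\gamma^{a_2}\oplus\dots\oplus\gamma^{a_r}$. It is a closed oriented $4$-manifold, and the signature theorem gives
\begin{equation}\label{eq:sign}
3\sign(N)=\Big\langle\Big(p_1(B)-\sum_{i\ge2}a_i^2\Big)a_2\cdots a_r\Big\rangle_B .
\end{equation}
We put
$$A(\xi)=\tfrac18\big(\langle a_1^2\rangle_N-\sign(N)\big),\qquad\text{where }\langle a_1^2\rangle_N=\langle a_1c_r(\xi)\rangle_B .$$

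\begin{lemma}\label{lem:rokhlin}
Let $\xi$ be characteristic.
\begin{enumerate}
\item $A(\xi)$ is an integer, and $A(\xi)-\delta(\xi)\in\Z/2$ depends only on $c(\xi)$.
\item If $\xi$ has a nowhere-zero section, then $A(\xi)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\hat A(B)=1-p_1(B)/24+\cdots$, formula \eqref{eq:sign} gives
$$
A(\xi)=\Big\langle e^{a_1/2}\prod_{i\ge2}(e^{a_i/2}-e^{-a_i/2})\,\hat A(B)\Big\rangle_B=\sum_{1\notin S}(-1)^{|S|}I(a_S).
$$
Replace each $S$ with $|S|>r/2$ by its complement. Modulo $2$ we get
$$
A(\xi)-\delta(\xi)\equiv\sum_{|S|<r/2}I(a_S)=\sum_{k<r/2}\big\langle e^{c_1(\xi)/2}\ch(\Lambda^k\bar\xi)\hat A(B)\big\rangle_B ,
$$
and the right side depends only on $c(\xi)$.

(2) This is the argument of \cite[Section 2]{FGIL} in higher rank. Write the section as $(s_1,s')$, with $s_1$ a section of $\gamma^{a_1}$. After a small perturbation $s'$ is transverse, and we take $N$ to be its zero set. Then $s_1$ trivializes $\gamma^{a_1}$ on $N$. Since $w_2(N)\equiv a_1|_N=0$, the manifold $N$ is spin. By Rokhlin's theorem \cite{Ro}, $16$ divides $\sign(N)$.
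\end{proof}

The following converse is needed for the classification, but not for the counterexamples.

\begin{lemma}\label{lem:converse}
Suppose $c_r(\xi)=0$. If $\xi$ is not characteristic, or if it is characteristic and $A(\xi)$ is even, then $\xi$ has a nowhere-zero section.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the zero surface of a transverse section of $\xi$. The real dimension $2r+2$ of $B$ is less than $2\cdot 2r-2$. In this range a nowhere-zero section exists if and only if $\Sigma$ is zero in the normal bordism group $\Omega_2(B;\xi-TB)$; see \cite[Theorem 3.7]{Ko}.

This group is $\pi_2$ of the Thom spectrum of $\xi-TB$, normalized to have its bottom cell in dimension $0$. All its cells are even-dimensional, and there is an exact sequence
$$\Z/2=\pi_2^s\longrightarrow\Omega_2(B;\xi-TB)\longrightarrow H_2(B).$$
The homology class of $\Sigma$ is dual to $c_r(\xi)=0$, so $[\Sigma]$ comes from $\pi_2^s$.

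If $\xi$ is not characteristic, then $w_2(\xi-TB)\ne0$, and some $2$-cell is attached by the Hopf map. The generator of $\pi_2^s$ is the square of the Hopf map, so it maps to zero.

If $\xi$ is characteristic, then $\xi-TB$ has a spin structure. This gives a map $\Omega_2(B;\xi-TB)\to\Omega_2^{\rm Spin}$ whose composite with the first arrow is the standard isomorphism $\pi_2^s\cong\Omega_2^{\rm Spin}$. It remains to show that $\Sigma$ is a spin boundary.

We may take $\Sigma\subset N$ to be the zero set of a section of $\gamma^{a_1}|_N$. The spin structure on $TN-\gamma^{a_1}$ is a spin$^c$ structure on $N$, of index $A(\xi)$. Passing to the zero set of a section of the determinant line bundle defines a homomorphism $\Omega_4^{{\rm Spin}^c}\to\Omega_2^{\rm Spin}=\Z/2$, which takes $N$ to $\Sigma$. The signature and the index identify $\Omega_4^{{\rm Spin}^c}$ with $\Z^2$ (see \cite{St}). The class $(1,0)$ is represented by $\CP^2$ with determinant $\mathcal O(1)$. Its zero set is a sphere, so it maps to $0$. Hence every class of even index maps to $0$.
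\end{proof}

\begin{proposition}\label{prop:delta}
Let $\xi=\bigoplus\gamma^{a_i}$ and $\eta=\bigoplus\gamma^{b_i}$ be split bundles of rank $r$ over $B$ with $c(\xi)=c(\eta)$. Then the following are equivalent.
\begin{enumerate}
\item $\xi\cong\eta$.
\item $\xi\otimes\gamma^{-b_1}$ has a nowhere-zero section.
\item $\delta(\xi)=\delta(\eta)$.
\end{enumerate}
Moreover, if the bundles are characteristic, then
\begin{equation}\label{eq:difference}
\delta(\xi)-\delta(\eta)\equiv A(\xi\otimes\gamma^{-b_1})\pmod 2 .
\end{equation}
\end{proposition}

\begin{proof}
Tensoring with $\gamma^{-b_1}$, we may assume $b_1=0$. Then $\eta$ has a nowhere-zero section, and $c_r(\xi)=c_r(\eta)=0$. In the characteristic case $A(\eta)$ is even by Lemma~\ref{lem:rokhlin}(2), so Lemma~\ref{lem:rokhlin}(1) gives \eqref{eq:difference}.

Now (2)$\Rightarrow$(3) follows from Lemma~\ref{lem:rokhlin}(2), and (3)$\Rightarrow$(2) from Lemma~\ref{lem:converse}. The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) is Lemma~\ref{lem:obstruction}(2).
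\end{proof}

\section{Non-isomorphic sums with equal Chern classes}\label{sec:construction}

Here we show that both values of $\delta$ can occur for the same Chern classes. By an \emph{extension} $B\to C$ of a Bott manifold $C$ we mean a Bott manifold obtained by adding stages to its tower. Classes and bundles on $C$ are pulled back to $B$ without change of notation. Given $\ell_1,\ell_2,\ell_3\in H^2(B)$, we write
$$q=\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3 .$$

\begin{theorem}\label{thm:bundles}
For every even $r\ge4$ there are an $(r+1)$-stage Bott manifold and two characteristic split bundles of rank $r$ over it which have the same Chern classes and different values of $\delta$.
\end{theorem}

We need three lemmas. The first contains the essential computation.

\begin{lemma}\label{lem:key}
Let $C$ be a Bott manifold and let $\beta\in H^2(C)$. There are an extension $B\to C$ by four stages, with fiber $F$, and classes $\ell_1,\ell_2,\ell_3\in H^2(B)$ such that
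\begin{enumerate}
\item $w_2(B)\equiv w_2(C)+\beta$ mod $2$,
\item $\ell_1+\ell_2+\ell_3=45\beta$ and $\ell_1\ell_2\ell_3=0$,
\item $\langle q\,(p_1(F)+2q)\rangle_F=\pm\,24\cdot13$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_4$ be the generators belonging to the new stages. The classes defining these stages are $2\beta$, $\rho$, $g$ and $h$, in this order, where successively
\begin{align*}
X&=t_1-\beta, & \rho&=7X+2\beta,\qquad \tau=2X+7\beta,\\
Y&=2t_2-\rho, & g&=Y+\rho-\tau,\\
E&=2t_3-g, & h&=E-2Y+\rho-\tau,\\
Z&=2t_4-h.
\end{align*}
By \eqref{eq:bott}, and since $\rho^2-\tau^2=45(X^2-\beta^2)$, we have
\begin{equation}\label{eq:relations}
X^2=\beta^2,\qquad Y^2=\rho^2=\tau^2,\qquad E^2=g^2,\qquad Z^2=h^2 .
\end{equation}
Put
$$u=45\beta=7\tau-2\rho,\qquad s=E+Y+3\tau-\rho,\qquad d=E+Y+\tau .$$
Modulo $2$ we have $g\equiv E\equiv\tau\equiv\beta$, $\;Y\equiv h\equiv Z\equiv d\equiv\rho$, and $s\equiv0$. Hence $2\beta+\rho+g+h\equiv\beta$, which is (1). It also follows that
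$$\ell_1=\tfrac12(Z+s+d),\qquad \ell_2=\tfrac12(Z+s-d),\qquad \ell_3=u-Z-s$$
are integral classes. Their sum is $u$.

Expanding as a polynomial in $E,Y,\rho,\tau$, we find
$$d^2-h^2-3s^2+2su=-3(E^2-g^2)-9Y^2+12\tau^2-3\rho^2 ,$$
which is zero by \eqref{eq:relations}. As $4\ell_1\ell_2=h^2+2sZ+s^2-d^2$, this gives
\begin{equation}\label{eq:l1l2}
2\ell_1\ell_2=s(Z-s+u).
\end{equation}
Multiplying by $\ell_3$ and using $Z^2=h^2$, we obtain
$$2\ell_1\ell_2\ell_3=-(h-s+u)\,s\,(h+s-u).$$
The three factors on the right are
\begin{gather*}
h-s+u=3(\tau-Y),\qquad s=(E-g)+2(\tau+Y),\\
h+s-u=2(E+g)-3(\tau+Y).
\end{gather*}
Their product is zero, because $(\tau-Y)(\tau+Y)=0$ and $(E-g)(E+g)=0$. This proves (2).

We now restrict to $F$, where $\beta=0$. There $X^2=Y^2=0$ and
$$g=Y+5X,\qquad h=E-2Y+5X,\qquad s=E+Y-X .$$
Consequently
\begin{gather*}
E^2=g^2=10XY,\qquad h^2=-10XY+10XE-4YE,\\
s^2=8XY-2XE+2YE,
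\end{gather*}
and therefore
$$s^3=4XYE,\qquad sh^2=4XYE,\qquad sg^2=10XYE .$$
By \eqref{eq:bott}, $p_1(F)=g^2+h^2$. By \eqref{eq:l1l2}, $q=\ell_1\ell_2-(Z+s)^2$ satisfies
$$2q=-3sZ-3s^2-2h^2,\qquad p_1(F)+2q=-3sZ-3s^2-h^2+g^2 .$$
In the product of these two expressions only the terms linear in $Z$ survive. Indeed, the other terms are classes of degree $8$ from a three-stage Bott manifold. Thus
$$q\,(p_1(F)+2q)=\tfrac32\,(6s^3+3sh^2-sg^2)Z=39\,XYEZ .$$
Finally $XYEZ=8\,t_1t_2t_3t_4$, and $t_1t_2t_3t_4$ generates $H^8(F)$. As $39\cdot 8=24\cdot13$, this proves (3).
\end{proof}

Next we turn the vanishing of $\ell_1\ell_2\ell_3$ into an equality of Chern classes.

\begin{definition}
Let $k$ be odd and let $C$ be a $k$-stage Bott manifold. Two split bundles $\xi=\bigoplus\gamma^{a_i}$ and $\eta=\bigoplus\gamma^{b_i}$ of rank $k+1$ over $C$ form an \emph{odd pair} if $c(\xi)=c(\eta)$, if $c_1(\xi)\equiv w_2(C)$ mod $2$, and if the class
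$$\omega=\prod_{i=2}^{k+1}(a_i-b_1)$$
has odd value on $C$.
\end{definition}

These conditions persist when both bundles are tensored with a line bundle, and when all $a_i$ and $b_i$ are multiplied by one odd integer. In particular we can always arrange $a_{k+1}=0$.

\begin{lemma}\label{lem:splice}
Let $(\xi,\eta)$ be an odd pair over $C$ with $a_{k+1}=0$, and put $u=b_{k+1}$. Let $B\to C$ be an extension with $w_2(B)\equiv w_2(C)+u$. Let $\ell_1,\ell_2,\ell_3\in H^2(B)$ have sum $u$ and product $0$. Then the bundles
$$
\tilde\xi=\bigoplus_{i=1}^k\gamma^{a_i}\oplus\bigoplus_{j=1}^3\gamma^{\ell_j},\qquad
\tilde\eta=\bigoplus_{i=1}^k\gamma^{b_i}\oplus\bigoplus_{j=1}^3\gamma^{u-\ell_j}
$$
satisfy $c(\tilde\xi)=c(\tilde\eta)$ and $c_1(\tilde\xi)\equiv w_2(B)$ mod $2$. Moreover
\begin{equation}\label{eq:omega}
\prod_{i=2}^k(a_i-b_1)\prod_{j=1}^3(\ell_j-b_1)=\omega q .
\end{equation}
\end{lemma}

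\begin{proof}
From $\ell_1\ell_2\ell_3=0$ we get $\prod_j(1-e^{\ell_j})=0$, that is,
$$\sum_j\big(e^{\ell_j}-e^{u-\ell_j}\big)=1-e^u .$$
(The same relation between two sums of four line bundles occurs in \cite[Lemma 3.10]{HT}.) From $\ch\xi=\ch\eta$ we get $\sum_{i\le k}(e^{a_i}-e^{b_i})=e^u-1$. Adding the two gives $\ch\tilde\xi=\ch\tilde\eta$. Also $c_1(\tilde\xi)=c_1(\xi)+u\equiv w_2(B)$.

For \eqref{eq:omega}, note that $\prod_j(\ell_j-b_1)=-b_1q+b_1^2u-b_1^3$. The last two terms contribute classes of degree $2k+4$ from $C$, which vanish. The first contributes $\omega q$, since $-b_1=a_{k+1}-b_1$.
\end{proof}

\begin{lemma}\label{lem:pairs}
For every odd $k$ there is an odd pair over some $k$-stage Bott manifold.
\end{lemma}

\begin{proof}
Over $\CP^1$ take $(a_1,a_2)=(2x_1,0)$ and $(b_1,b_2)=(x_1,x_1)$.

Given an odd pair over $C$ with $a_{k+1}=0$ and $b_{k+1}=u$, add two stages with relations $t_1^2=0$ and $t_2^2=ut_2$. This adds $u$ to $w_2$. The classes $\ell_1=t_1$, $\ell_2=t_2$ and $\ell_3=u-t_1-t_2$ have sum $u$ and product $0$. On the fiber $q=-t_1t_2$, so $\omega q$ has odd value. By Lemma~\ref{lem:splice}, $(\tilde\xi,\tilde\eta)$ is an odd pair over a $(k+2)$-stage Bott manifold.
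\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Take an odd pair over a Bott manifold $C$ with $k=r-3$ stages, and arrange $a_{k+1}=0$. After multiplying all classes by $45$ we have $b_{k+1}=45\beta$ for some $\beta\in H^2(C)$. Lemmas~\ref{lem:key} and~\ref{lem:splice} give an $(r+1)$-stage Bott manifold $B$, and characteristic split bundles $\tilde\xi$ and $\tilde\eta$ of rank $r$ with equal Chern classes.

The bundle $\tilde\xi\otimes\gamma^{-b_1}$ has zero top Chern class, since $\tilde\eta\otimes\gamma^{-b_1}$ does. So $A(\tilde\xi\otimes\gamma^{-b_1})=-\sign(N)/8$, where $N$ is dual to $\omega q$ by \eqref{eq:omega}.

The class $\omega$ is a top class of $C$, so $\langle\omega z\rangle_B=\langle\omega\rangle_C\langle z\rangle_F$ for $z\in H^8(B)$. On $F$ the classes $a_i$ and $b_1$ vanish, $p_1(B)$ restricts to $p_1(F)$, and $\sum\ell_j^2=-2q$. Hence \eqref{eq:sign} and Lemma~\ref{lem:key}(3) give
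$$\sign(N)=\tfrac13\langle\omega\rangle_C\,\langle q\,(p_1(F)+2q)\rangle_F=\pm\,8\cdot13\,\langle\omega\rangle_C .$$
Thus $A(\tilde\xi\otimes\gamma^{-b_1})$ is odd, and $\delta(\tilde\xi)\ne\delta(\tilde\eta)$ by \eqref{eq:difference}.
\end{proof}

\begin{example}\label{ex}
For $r=4$ we have $C=\CP^1$ and $\beta=x_1$. Then $B$ is the five-stage Bott manifold with
\begin{gather*}
\alpha_1=0,\qquad\alpha_2=2x_1,\qquad\alpha_3=-5x_1+7x_2,\\
\alpha_4=-5x_1-2x_2+2x_3,\qquad\alpha_5=-15x_1+21x_2-6x_3+2x_4 .
\end{gather*}
The three classes are
\begin{align*}
\ell_1&=30x_1-15x_2+3x_3+x_4+x_5,\\
\ell_2&=15x_1-12x_2+3x_3-x_4+x_5,\\
\ell_3&=27x_2-6x_3-2x_5 .
\end{align*}
The two bundles are $\gamma^{90x_1}\oplus\bigoplus_j\gamma^{\ell_j}$ and $\gamma^{45x_1}\oplus\bigoplus_j\gamma^{45x_1-\ell_j}$. Their projectivizations have real dimension $16$ and isomorphic cohomology rings. By Theorem~\ref{thm:class} below they are not homotopy equivalent.
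\end{example}

\section{Cohomological rigidity of projective bundles}

We begin with the cases in which the cohomology ring suffices.

\begin{theorem}\label{thm:rigid}
Let $P(\xi),P(\eta)\in\cB(n,r)$ with $r\ge3$. Assume one of the following.
\begin{enumerate}
\item $n\le r$.
\item $n=r+1$ and $r$ is odd.
\item $r=3$ and the base of $\eta$ is $(\CP^1)^n$.
\end{enumerate}
Then every graded ring isomorphism $\phi\colon H^*(P(\xi))\to H^*(P(\eta))$ is induced by a diffeomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal}(1), $c(\xi_\phi)=c(\eta)$. So $\xi_\phi\cong\eta$ by Lemma~\ref{lem:obstruction}(1) or Proposition~\ref{prop:rank3}. Now apply Lemma~\ref{lem:normal}(2).
\end{proof}

\begin{theorem}\label{thm:class}
Let $r\ge4$ be even, and let $P(\xi),P(\eta)\in\cB(r+1,r)$. Then the following are equivalent.
\begin{enumerate}
\item $P(\xi)$ and $P(\eta)$ are diffeomorphic.
\item $P(\xi)$ and $P(\eta)$ are homotopy equivalent.
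\item $H^*(P(\xi))\cong H^*(P(\eta))$ as graded rings, and $\delta(\xi)=\delta(\eta)$.
\end{enumerate}
When these hold, every graded isomorphism of the cohomology rings is induced by a diffeomorphism.
\end{theorem}

\begin{proof}
For any isomorphism $\phi$ we have $c(\xi_\phi)=c(\eta)$, and $\delta(\xi_\phi)=\delta(\xi)$ by the invariance properties of $\delta$.

(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3) Let $\phi$ be induced by a homotopy equivalence. By Lemma~\ref{lem:normal}(3), $\xi_\phi\otimes\gamma^{-b_1}$ has a nowhere-zero section. So $\delta(\xi_\phi)=\delta(\eta)$ by Proposition~\ref{prop:delta}.

(3)$\Rightarrow$(1) For any isomorphism $\phi$, Proposition~\ref{prop:delta} gives $\xi_\phi\cong\eta$. By Lemma~\ref{lem:normal}(2), $\phi$ is induced by a diffeomorphism. This also proves the last assertion.
\end{proof}

We now come to the main theorem.

\begin{theorem}\label{thm:main}
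Let $r\geq2$ be even. The class $\cB(n,r)$ is cohomologically rigid if and only if $r=2$ or $n\le r$. If $r\ge4$ and $n>r$, it contains two manifolds with isomorphic cohomology rings which are not homotopy equivalent.
\end{theorem}

\begin{proof}
Rigidity for $r=2$ is Theorem~\ref{thm:known}(1), and for $n\le r$ with $r\ge4$ it is Theorem~\ref{thm:rigid}.

Let $r\ge4$, and let $\xi$ and $\eta$ be the bundles over $B$ provided by Theorem~\ref{thm:bundles}. By \eqref{eq:proj}, $P(\xi)$ and $P(\eta)$ have isomorphic cohomology rings. By Theorem~\ref{thm:class} they are not homotopy equivalent. This settles $n=r+1$.

For $n>r+1$ we extend $B$ in such a way that it can be recovered from the cohomology ring. In a Bott tower, write $i\prec j$ if $z_i$ occurs when $z_j^2=\alpha_j^2$ is expanded in square-free monomials. This implies $i<j$. By Theorem~\ref{thm:known}(2), an automorphism of the cohomology ring induces a permutation of the indices that preserves $\prec$.

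For $i\ne l$, the coefficient of $z_iz_l$ in $\alpha^2$ is a nonzero polynomial function of $\alpha$, as one sees by comparing $\alpha=z_i+z_l$ with $\alpha=z_i-z_l$. So we can choose an $n$-stage extension $p\colon\hat B\to B$ in which $i\prec j$ whenever $j>r+1$ and $i<j$. The indices of $B$ are then exactly those with at most $r$ predecessors. Hence every automorphism of $H^*(\hat B)$ preserves $H^2(B)$.

The manifolds $P(p^*\xi)$ and $P(p^*\eta)$ have isomorphic cohomology rings. Suppose that $f\colon P(p^*\eta)\to P(p^*\xi)$ is a homotopy equivalence. Using a section of $p$, form the composite
$$P(\eta)\hookrightarrow P(p^*\eta)\stackrel{f}\longrightarrow P(p^*\xi)\longrightarrow P(\xi).$$
By Lemma~\ref{lem:normal} and the preceding paragraph, it preserves $H^2(B)$ and sends $y$ to $\pm y'$ modulo $H^2(B)$. It is thus an isomorphism on $H^2$. Both cohomology rings are generated in degree two and are free of the same rank, so it is an isomorphism on $H^*$. The spaces are simply connected, so the composite is a homotopy equivalence. This is a contradiction.
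\end{proof}

\begin{corollary}\label{cor:many}
Generalized Bott manifolds are not cohomologically rigid in any complex dimension at least $8$. For each $k$ there are $2^k$ generalized Bott manifolds with isomorphic cohomology rings, no two of which are homotopy equivalent.
\end{corollary}

\begin{proof}
The first statement is the case $r=4$ of Theorem~\ref{thm:main}.

For the second, let $r$ run through $4,6,\dots,2k+2$. For each $r$ choose one of the two manifolds constructed above for $n=r+2$, with base $\hat B_r$ and generator $y_r$. Form the product of the chosen manifolds. The $2^k$ products have isomorphic cohomology rings.

Let $f$ be a homotopy equivalence between two of them. The first paragraph of the proof of Lemma~\ref{lem:normal} shows that $f^*$ preserves $H^2(\prod\hat B_r)$. The connected components of the relation $\prec$ are the index sets of the $\hat B_r$, and these have distinct sizes. So $f^*$ preserves each $H^2(\hat B_r)$.

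Modulo the ideal generated by these groups, the ring is $\bigotimes_r\Z[y_r]/(y_r^r)$. In it, a class of degree two whose $r$-th power vanishes involves only the $y_m$ with $m\le r$. So $f^*$ is triangular on the $y_r$, with diagonal entries $\pm1$. Compose $f$ with the inclusion of the $r$-th factor and the projection to the $r$-th factor. The result is an isomorphism on $H^2$, and hence a homotopy equivalence as before. Therefore the two products involve the same choice for every $r$.
\end{proof}

\section{The remaining cases}

For odd $r$ we have proved rigidity of $\cB(n,r)$ when $n\le r+1$, but we have not decided it for any $n\ge r+2$. The first undecided class is $\cB(5,3)$, in complex dimension $7$. All classes $\cB(n,r)$ of smaller dimension are rigid by Theorems~\ref{thm:known} and~\ref{thm:rigid}. So the least complex dimension in which some $\cB(n,r)$ fails to be rigid is $7$ or $8$.

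We do not know the least dimension or height of a counterexample among all generalized Bott manifolds. Nor do we know whether Proposition~\ref{prop:rank3} holds in every rank. If it does, Lemma~\ref{lem:normal} gives the rigidity of all projectivizations of split bundles over $(\CP^1)^n$.

\end{document}
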